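# Wilks' theorem and full efficiency in single-index varying-coefficient models with rough links and rough designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an empirical likelihood ratio for the index of a single-index varying-coefficient model. It is asymptotically chi-squared, uniformly over all covariate distributions, when the coefficient functions have smoothness greater than 1/2. If the regression function has one derivative in the $L^2$ sense, the ratio and an associated estimator attain the semiparametric information bound for an unknown error density. No smoothness of the design is needed. The threshold 1/2 cannot be lowered.

## 1. Introduction

We observe $n$ independent copies of $(Y,V)$, where $V=(X,Z)$, $X=(X_1,S)\in\mathbb R\times\mathbb R^d$, $Z\in\mathbb R^q$, and

$$Y=m+\varepsilon,\qquad m=g(U)^TZ,\qquad U=U_{\theta_0},\qquad U_\theta=X_1+\theta^TS. \tag{1}$$

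The Borel function $g$ is unknown. This is the model of Xue and Wang [1] with $p=d+1$. Their unit index vector is $\beta=(1,\theta)/\sqrt{1+|\theta|^2}$.

### Known results

Xue and Wang assume independent errors, $g\in C^2$ and six moments. They also require the index density to be Lipschitz and bounded below on a trimming set, and conditional moments of the covariates given the index to be Lipschitz. Their ratio converges to a weighted sum of chi-squares, which they then adjust. They also derive a normal limit for its maximiser.

The strongest related results known to me are the following.

* **Chi-squared limits.** Corrected ratios are due to Zhu and Xue [2], Huang and Zhang [3] and Xue [4]. Bravo, Escanciano and Van Keilegom [5] give a general theory. Xue and Pang [6] treat estimating equations for (1). The single-index results use least-squares-type scores and smooth nuisance functions.
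* **Less smooth links, for $Z=1$.** Kuchibhotla, Patra and Sen [7] attain the least-squares bound for a convex Lipschitz link, with bounded covariates and five error moments. Lee [8] gives tests for $C^1$ links that are locally robust to weak identification. They use estimates of conditional means of the covariates given the index.
* **Using the error law, for $Z=1$.** Smooth conditional densities are used in [9, 10]. Xu, Jia, Chen and Chen [11] attain the independent-error bound for a Gaussian design, a bounded $C^6$ link and Gaussian-mixture errors. For Gaussian designs they also obtain exact tests and allow growing dimension, which I do not attempt.

### What is new

1. **Theorem 1** is a Wilks theorem with no weights or adjustment factor. It is uniform over all designs and over links of smoothness $\alpha>1/2$, and it does not require identifiability.
2. **Theorem 2** attains the full information bound of model (1). The link needs one $L^2$ derivative, the errors need finite variance and finite Fisher information, and the design needs no smoothness. No initial estimator is assumed. When $Z$ contains an intercept, the asymptotic variance is the least-squares bound divided by $\sigma^2I$, where $\sigma^2$ and $I$ are the variance and Fisher information of the error. This factor exceeds 1 for every non-Gaussian error.
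3. **Theorem 3** shows that no procedure has both properties when $\alpha<1/2$.

To my knowledge these results are new even for $Z=1$.

Several tools are borrowed: fine partitions from partially linear models [12, 13], kernel score estimation [14], min–max median-of-means [15], added noise to prevent degeneracy [16], Le Cam's discretised one-step estimator [17], and mixture lower bounds [18, 19].

## 2. The statistic and the results

Write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the $L^2(P)$ norm. On a batch of $N$ observations, we identify a function with the vector of its values, and an $\mathbb R^d$-valued function with an $N\times d$ matrix. Put $\|v\|_N=|v|/\sqrt N$.

### Block residuals

For any batch of size $N$, set

$$\ell=\lceil\log N\rceil,\qquad b=N^{-1/2}e^{\sqrt{\log N}},\qquad h=b/\lceil bN/\ell^2\rceil\sim\ell^2/N .$$

Observation $i$ is *retained* if $|X_i|\le\ell$. Let $J$ be the diagonal matrix of retention indicators. Given $\theta$, partition the retained observations in two ways.

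* *Coarse blocks:* group them according to the interval $[jb,(j+1)b)$ that contains $U_\theta$.
* *Fine blocks:* group them by the intervals $[jh,(j+1)h)$. Then cut each group, in order of the labels $i$, into pieces of size $\ell$ and at most one smaller piece.

Let $C_\theta$ replace a vector by its least-squares residuals on $Z$ within each coarse block, and by zero at discarded observations. Define $F_\theta$ in the same way from the fine blocks, and put $H_\theta=J-C_\theta$. These matrices are orthogonal projections that depend only on the covariates. For bounded $\theta$,

$$F_\theta H_\theta=0,\qquad F_\theta C_\theta=F_\theta,\qquad \operatorname{rank}H_\theta=O(\ell/b). \tag{2}$$

Both partitions have $O(\ell/h+N/\ell)=o(N)$ blocks.

### The ratio

Set aside two pilot samples, each of size $n_0=\lfloor n/\log n\rfloor$. The other $N=n-2n_0$ observations form the main batch.

Call functions $w:\mathbb R^{p+q}\to\mathbb R^d$ and $\psi\in C^2(\mathbb R)$ *admissible* if they are computed from the pilots and, for a constant $K$ and all large $n$,

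$$\|w\|_\infty+\|\psi'\|_\infty+\|\psi''\|_\infty\le(\log n)^K .$$

On the main batch let $a=F_\theta w$ and $e=C_\theta Y$. Bars denote means over retained observations, with empty means equal to zero. Let the $\zeta_i$ be uniform on $\{-1,1\}^d$, independent of each other and of the data. Define

$$\eta_i(\theta)=J_{ii}\Big\{(a_i-\bar a)\big(\psi(e_i)-\overline{\psi(e)}\big)+\overline{\psi'(e)}\,\bar a\,e_i\Big\}+\zeta_i/\ell ,$$

$$R_n(\theta)=-2\log\sup\Big\{\prod_{i=1}^N Np_i:\ p_i\ge0,\ \sum p_i=1,\ \sum p_i\eta_i(\theta)=0\Big\}.$$

### Uniform validity

For $L\ge2$, let $\mathcal P(\alpha,L)$ consist of all specifications of (1) such that $|\theta_0|\le L$, $E(\varepsilon\mid V)=0$, $E(|\varepsilon|^{2+1/L}\mid V)\le L$, and

$$\|\{g(U+t)-g(U)\}^TZ\|\le L|t|^\alpha\qquad(|t|\le1).$$

Let $\mathcal P_{\rm ind}(\alpha,L)$ be the subclass in which $\varepsilon$ is independent of $V$.

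**Theorem 1.** *Let $\alpha>1/2$ and let $(w,\psi)$ be admissible. Then*

$$\sup_{\mathcal P_{\rm ind}(\alpha,L)}\ \sup_x\big|P(R_n(\theta_0)\le x)-P(\chi^2_d\le x)\big|\to0 .$$

*If $\psi$ is linear, the supremum may be taken over $\mathcal P(\alpha,L)$.*

This also covers the setting of [1], where $g$ is smooth only on a compact trimming interval $\mathcal U$. Multiply $Y$ and $Z$ by $1\{U_\theta\in\mathcal U\}$, extend $g|_{\mathcal U}$ to a Lipschitz function, and take $\psi$ linear. The degrees of freedom are $p-1$ rather than the $p$ stated in [1], whose matrix $A(\beta_0)$ annihilates $\beta_0$.

### Efficiency

Now fix one law, and a known compact set $\Theta$ with $\theta_0$ in its interior.

**(A1)** The error is independent of $V$, with mean zero and variance $\sigma^2\in(0,\infty)$. Given $S$, the variable $X_1$ has a Lebesgue density. Also $E|Z|^2<\infty$, and $D_\theta=E(ZZ^T\mid U_\theta)$ is a.s. nonsingular for each $\theta\in\Theta$.

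**(A2)** The $L^2(P)$-valued map $(t,\theta)\mapsto g(t+U_\theta)^TZ$ is defined near $(0,\theta_0)$ and is Fréchet differentiable at that point. Denote its $\theta$-derivative by $W$.

Let $\mathcal H_\theta$ be the space of square-integrable variables of the form $k(U_\theta)^TZ$. It is closed, with orthogonal projection $\Pi_\theta v=Z^TD_\theta^{-1}E(Zv\mid U_\theta)$. We drop the subscript at $\theta_0$, and put $\tilde W=W-\Pi W$ and $A=E\tilde W\tilde W^T$.

**(A3)** The matrix $A$ is nonsingular, and $m\notin\mathcal H_\theta$ for $\theta\in\Theta\setminus\{\theta_0\}$.

Condition (A3) is identifiability. Condition (A2) is the usual regularity condition for the parametric regression in which $g$ is *known*. Under (A1), dominated convergence gives (A2), with $W=S\,\dot g(U)^TZ$, in either of these cases:

* $g$ is Lipschitz and $E(1+|X|^2)|Z|^2<\infty$.
* $g$ is locally absolutely continuous, $\int|\dot g|^2<\infty$, $E|X|^2<\infty$, and both $Z$ and the conditional density in (A1) are bounded.

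The procedure has two versions. The *linear* version has $\psi_*(x)=x/\sigma^2$. The *adaptive* version assumes that $\varepsilon$ has an unknown absolutely continuous density $f$ with finite Fisher information, and has $\psi_*=-f'/f$.

In both versions $E\psi_*(\varepsilon)=0$ and $E\varepsilon\psi_*(\varepsilon)=1$, so $I:=E\psi_*(\varepsilon)^2\ge\sigma^{-2}$. Put

$$\lambda=1-\frac1{\sigma^2I},\qquad \rho=\|1-\Pi1\|^2,\qquad \nu=E\tilde W,\qquad \gamma=\frac{\nu}{1-\lambda+\lambda\rho},$$

$$w_*=\tilde W-\lambda\gamma,\qquad a_*=w_*-\Pi w_*,$$

$$s=(a_*-Ea_*)\psi_*(\varepsilon)+I(Ea_*)\varepsilon,\qquad \mathcal I=I(A-\lambda\gamma\nu^T).$$

**Theorem 2.** *Assume (A1)–(A3), and use the admissible pair of Section 5. Then $\mathbb G_n=n^{-1/2}\sum_{i\le n}s_i\Rightarrow N(0,\mathcal I)$, and the following hold.*

*(a) For every bounded deterministic sequence $u_n$,*
$$R_n(\theta_0+u_n/\sqrt n)=(\mathbb G_n-\mathcal Iu_n)^T\mathcal I^{-1}(\mathbb G_n-\mathcal Iu_n)+o_P(1).$$

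*(b) The estimators of Section 6 satisfy $\sqrt n(\hat\theta-\theta_0)=\mathcal I^{-1}\mathbb G_n+o_P(1)$ and $\hat{\mathcal I}\to_P\mathcal I$.*

*(c) In the linear version, $\mathcal I=A/\sigma^2$. In the adaptive version, $s$ is the efficient score when $g$, $f$ and the design are unknown. Hence $\hat\theta$ is regular and efficient, and $R_n(\theta_0)\Rightarrow\chi_d^2(u^T\mathcal Iu)$ under the alternatives $\theta_0+u/\sqrt n$.*

*(d) In the adaptive version, $\mathcal I\succeq A/\sigma^2$. The inequality is strict if $f$ is not Gaussian and $E(Z\mid U)$ is not a.s. zero. If $Z$ contains an intercept, $\mathcal I=IA$.*

### Sharpness

**Theorem 3.** *Let $d=q=1$, $Z=1$, $0<\alpha<1/2$ and $u\in\mathbb R$. Let $\phi_n$ be possibly randomised tests with $\limsup_n\sup E\phi_n\le\pi_0$, the supremum being over members of $\mathcal P_{\rm ind}(\alpha,2)$ with $\theta_0=0$ and $N(0,1)$ errors.*

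*Then there is a fixed law of $X$ with the following property. The model $Y=X_1+\theta S+\varepsilon$, $\varepsilon\sim N(0,1)$, satisfies (A1)–(A3) at $\theta=0$ with $\mathcal I=1$, and yet*
$$\liminf_n E_{\theta=u/\sqrt n}\,\phi_n\le\pi_0 .$$

The endpoint $\alpha=1/2$ is left open. Theorem 2 is pointwise in the law. Its density and global identifiability conditions are not formal consequences of the local conditions in [1], and $\hat\theta$ is a one-step estimator rather than the exact minimiser of $R_n$. The tuning sequences are chosen for the proofs.

## 3. Block projections

In this section $(M,x)$ is either $(C_\theta,b)$ or $(F_\theta,h)$. Throughout the paper, $\delta=\theta-\theta_0$.

**Lemma 1.** *For any function $v$ of $V$,*
$$E\|Mv\|_N^2\le\frac1x\int_{-x}^x\|g(U_\theta+t)^TZ-v\|^2\,dt .$$

*Proof.* For each $y\in[0,x)$, the matrix $M$ annihilates $g(x\lfloor U_\theta/x\rfloor+y)^TZ$. So $|Mv|^2$ is at most the squared distance from $v$ to this vector. Average over $y$, substitute $t=x\lfloor U_\theta/x\rfloor+y-U_\theta\in[-x,x]$ in each coordinate, and take expectations. ∎

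Under (A2) it follows that, for small $x+|\delta|$,

$$\big(E\|M(m+W\delta)\|_N^2\big)^{1/2}\le cx+\omega(x+|\delta|)\,|\delta|,\qquad \omega(0+)=0. \tag{3}$$

The next lemma replaces all smoothness assumptions on the design.

**Lemma 2.** *Assume (A1). Compute $M$ at deterministic points $\theta_N\to\theta\in\Theta$. Then, for every square-integrable function $v$ of $V$,*
$$E\|Mv-(v-\Pi_\theta v)\|_N^2\to0 .$$

*Proof.* **Step 1.** Let $\mathcal B_N$ be generated by the cells $\{|X|\le\ell,\ jx\le U_{\theta_N}<(j+1)x\}$. We claim that $E(\phi\mid\mathcal B_N)\to E(\phi\mid U_\theta)$ in $L^1$ for every bounded $\phi(V)$.

If $\phi=k(U_\theta)$ with $k$ bounded and continuous, then $\phi$ is the bounded pointwise limit of the $\mathcal B_N$-measurable variables $k(x\lfloor U_{\theta_N}/x\rfloor)1\{|X|\le\ell\}$. By density, the claim holds for every bounded function of $U_\theta$.

It remains to treat $\phi$ with $E(\phi\mid U_\theta)=0$. Let $\Phi(u,y)$ be $E(\phi\mid U_\theta=u,S=y)$ times the conditional density of $U_\theta$ given $S=y$. Since $E\phi k(U_\theta)=0$,

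$$\sup_{|k|\le1}|E\phi\,k(U_{\theta_N})|\le\iint|\Phi(u-(\theta_N-\theta)^Ty,y)-\Phi(u,y)|\,du\,P_S(dy)\to0 .$$

The limit follows from continuity of translation in $L^1$ and dominated convergence. Now take $k$ to be the sign of the mean of $\phi$ on each cell. This bounds $E|E(\phi\mid\mathcal B_N)|$ by the supremum above plus $2\|\phi\|_\infty P(|X|>\ell)$, which proves the claim.

**Step 2.** Let $(T\phi)_i$ be the mean of $\phi$ over the block containing $i$, and zero if $i$ is discarded. For every integrable $\phi$,

$$E\,\frac1N\sum_i|(T\phi)_i-E(\phi\mid U_\theta)_i|\to0. \tag{4}$$

Both operators are $L^1$ contractions, so it suffices to prove this for bounded $\phi$. Given all cell memberships, the blocks are fixed, and the observations are independent draws from their cells. Hence

$$E\sum_{i\text{ retained}}\{(T\phi)_i-E(\phi\mid\mathcal B_N)_i\}^2\le\|\phi\|_\infty^2\,E(\text{number of blocks})=o(N).$$

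Step 1 now gives (4).

**Step 3.** Suppose $v\perp\mathcal H_\theta$, so that $E(vZ\mid U_\theta)=0$. We have $\|(J-M)v\|_N^2=N^{-1}\sum\Lambda_i$, where

$$\Lambda_i=T(vZ)_i^T\,\{T(ZZ^T)_i\}^-\,T(vZ)_i\le T(v^2)_i .$$

Choose $i$ uniformly at random. By (4) and the nonsingularity of $D_\theta$, $\Lambda_i\to_P0$. By (4) again, $T(v^2)_i$ is uniformly integrable. Thus $E\Lambda_i\to0$. Since also $E\|v-Jv\|_N^2\to0$, the lemma holds for this $v$.

Suppose instead that $v=k(U_\theta)^TZ$. By truncating $k$ and then approximating in $L^2(|Z|^2dP)$, we may assume that $k$ is bounded and continuous. Then

$$E\|Mv\|_N^2\le\|v-k(x\lfloor U_{\theta_N}/x\rfloor)^TZ\|^2\to0 .$$

Linearity completes the proof. ∎

Combining (3) with Lemma 2 for $v=W$ gives, for deterministic $\delta\to0$,

$$\|Mm+\tilde W\delta\|_N=O_P(x)+o_P(|\delta|). \tag{5}$$

## 4. Proof of Theorem 1

Write $\tilde O(y)$ for a quantity that is $O_P(\ell^Ky)$ for some constant $K$. The next lemma is Owen's expansion [20].

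**Lemma 3.** *Suppose $\max|x_i|=o_P(1)$, $\sum x_ix_i^T=\mathrm{Id}+o_P(1)$ and $y=\sum x_i=O_P(1)$. Then the empirical likelihood statistic of $x_1,\dots,x_N$ for mean zero equals $|y|^2+o_P(1)$.*

*Proof.* Uniformly on compact sets, the concave function $t\mapsto\sum\log(1+t^Tx_i)$ equals $t^Ty-|t|^2/2+o_P(1)$. With probability tending to one, it therefore has a stationary maximiser $\hat t=y+o_P(1)$. The weights $p_i=\{N(1+\hat t^Tx_i)\}^{-1}$ are feasible and satisfy the Lagrange conditions. So the statistic is twice the maximum. ∎

Adding a constant to $\psi$ does not change $\eta_i$. We may therefore assume $E\psi(\varepsilon)=0$. Put $\mu=E\psi'(\varepsilon)$ and

$$\eta_i^\circ=J_{ii}\{(a_i-\bar a)\psi(\varepsilon_i)+\mu\bar a\varepsilon_i\}+\zeta_i/\ell,\qquad B=b^{-1}+|C_\theta m|^2 .$$

**Lemma 4.** *Let $(w,\psi)$ be deterministic and admissible, and let $\theta$ be deterministic and bounded. These and the law may vary with $n$. Assume that $E(\varepsilon\mid V)=0$, that $E(\varepsilon^2\mid V)$ is uniformly bounded, and that either $\varepsilon$ is independent of $V$ or $\psi$ is linear. Then*

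$$\sum(\eta_i-\eta_i^\circ)=\mu\,w^TF_\theta m+\tilde O(B),\qquad \sum|\eta_i-\eta_i^\circ|^2=\tilde O(B).$$

*Proof.* Drop the subscript $\theta$. Only the $N'$ retained observations contribute, and we may assume $N'\ge1$.

Fine blocks have at most $\ell$ points, so $\max|a_i|\le\sqrt\ell\,\|w\|_\infty$. Also $|\psi(\varepsilon)|\le\|\psi'\|_\infty(|\varepsilon|+E|\varepsilon|)$.

Put $\Delta=e-J\varepsilon=Cm-H\varepsilon$. Given the covariates, $|H\varepsilon|^2$ has mean $O(\operatorname{rank}H)$. Hence $|\Delta|^2=\tilde O(B)$. The conditional Chebyshev inequality and Cauchy–Schwarz then give

$$N'\Big\{\overline{\psi(e)}^{\,2}+\big(\overline{\psi'(e)}-\mu\big)^2+\bar e^{\,2}\Big\}=\tilde O(B). \tag{6}$$

For retained $i$,

$$\eta_i-\eta_i^\circ=(a_i-\bar a)\{\psi(e_i)-\psi(\varepsilon_i)-\overline{\psi(e)}\}+\bar a\{\overline{\psi'(e)}\Delta_i+(\overline{\psi'(e)}-\mu)\varepsilon_i\}.$$

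The second assertion follows from this, (6) and $|J\varepsilon|^2=O_P(N')$.

For the first assertion, sum the display over retained $i$. The term containing $\overline{\psi(e)}$ cancels. The terms in the second braces sum to $\mu\sum\Delta_i+N'(\overline{\psi'(e)}-\mu)\bar e$. Taylor's formula and (6) give

$$\sum(\eta_i-\eta_i^\circ)=\mu\,a^T\Delta+\xi^T\Delta+\tilde O(B),\qquad \xi_i=J_{ii}(a_i-\bar a)\{\psi'(\varepsilon_i)-\mu\}.$$

By (2), $a^T\Delta=w^TFm$. Given the covariates, the $\xi_i$ are independent, centred and bounded by a power of $\ell$. Therefore $\xi^TCm=\tilde O(|Cm|)$ and $|\xi^TH\varepsilon|\le|H\xi|\,|H\varepsilon|=\tilde O(1/b)$. Both are $\tilde O(B)$. ∎

**Proof of Theorem 1.** By conditioning on the pilots, it suffices to treat an arbitrary sequence of specifications and deterministic admissible pairs. At $\theta=\theta_0$, Lemma 1 gives

$$B=O_P(b^{-1}+Nb^{2\alpha}),\qquad \mu\,w^TFm=\tilde O(Nh^\alpha).$$

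Since $\alpha>1/2$, both are $o_P(\sqrt N\ell^{-K})$ for every $K$.

Given the covariates, the $\eta_i^\circ$ are independent and centred. Because of the $\zeta_i$, the sum $\Sigma$ of their conditional covariances satisfies $\Sigma\succeq N\ell^{-2}\mathrm{Id}$. Hence, for some $K$,

$$\sum E\big(|\Sigma^{-1/2}\eta_i^\circ|^{2+1/L}\,\big|\,V_1,\dots,V_N\big)\le\ell^KN^{-1/(2L)}\to0 .$$

By Lyapunov's theorem, $\Sigma^{-1/2}\sum\eta_i^\circ\Rightarrow N(0,\mathrm{Id})$. The same bound, with the Markov and von Bahr–Esseen inequalities, gives the other two hypotheses of Lemma 3 for $\Sigma^{-1/2}\eta_i^\circ$.

Lemma 4 transfers all three statements to $\Sigma^{-1/2}\eta_i$. Empirical likelihood is invariant under invertible linear maps, so Lemma 3 finishes the proof. ∎

## 5. The pilot estimates

Assume (A1)–(A3) in Sections 5 and 6, and put $r=n^{-1/5}$. Every batch in this section has size $N=n^{1-o(1)}$. Thus

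$$b=o(r),\qquad \|H_\theta\varepsilon\|_N=o_P(r).$$

When a fresh sample is used, we condition on the earlier estimates and treat them as deterministic sequences with the convergence properties already proved.

### 5.1 A preliminary index

Split the first pilot into $2\lceil\log^2n\rceil+1$ equal batches, ignoring leftover observations. On batch $j$, let $Q_j(\theta)=\|C_\theta Y\|_N^2$. Let $\Theta_n\subset\Theta$ be a $1/n$-net with $O(n^d)$ points, and take

$$\tilde\theta\in\arg\min_{\theta\in\Theta_n}\ \max_{\theta'\in\Theta_n}\ \operatorname{median}_j\{Q_j(\theta)-Q_j(\theta')\}.$$

**Claim.** $P(|\tilde\theta-\theta_0|\le r)\to1$.

On one batch put

$$Q^\circ(\theta)=Q(\theta)-\|J\varepsilon\|_N^2=\|C_\theta m\|_N^2+2N^{-1}\varepsilon^TC_\theta m-\|H_\theta\varepsilon\|_N^2 .$$

Along any deterministic sequence in $\Theta$, the cross term is $O_P(N^{-1/2}\|C_\theta m\|_N)$. Hence

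$$\tfrac12\|C_\theta m\|_N^2-o_P(r^2)\le Q^\circ(\theta)\le\tfrac32\|C_\theta m\|_N^2+o_P(r^2).$$

If the sequence tends to $\theta_0$, then (5) applies. If it tends to $\theta_1\ne\theta_0$, then Lemma 2 and (A3) give $\|C_\theta m\|_N\to_P\|m-\Pi_{\theta_1}m\|>0$.

Let $c=\lambda_{\min}(A)/20$, and let $\theta^*$ be a net point nearest to $\theta_0$. By compactness and a subsequence argument, each of the following fails with probability $o(1)$, uniformly in $\theta\in\Theta_n$:

$$Q^\circ(\theta^*)\le cr^2;\qquad Q^\circ(\theta)\ge-cr^2;\qquad Q^\circ(\theta)\ge5cr^2\ \text{ if }|\theta-\theta_0|>r .$$

By Hoeffding's inequality and a union bound, with probability tending to one each of these $O(n^d)$ inequalities holds in more than three quarters of the batches. On that event, the min–max criterion is at most $2cr^2$ at $\theta^*$, and at least $4cr^2$ whenever $|\theta-\theta_0|>r$. This proves the claim.

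### 5.2 Estimating $\tilde W$ without differentiating $g$

On the second pilot, put $e=C_{\tilde\theta}Y$. Let $G$ be the matrix with columns

$$r^{-1}\big(C_{\tilde\theta}-C_{\tilde\theta+r\mathbf e_j}\big)Y,\qquad j=1,\dots,d,$$

where the $\mathbf e_j$ are the coordinate vectors. For $|\delta|\le2r$, (5) gives $\|C_\theta Y-J\varepsilon+\tilde W\delta\|_{n_0}=o_P(r)$. Therefore

$$\|G-\tilde W\|_{n_0}=o_P(1),\qquad \|e-J\varepsilon\|_{n_0}=O_P(r). \tag{7}$$

By (7) and Lemma 2, the following estimators are consistent:

$$\hat A=G^TG/n_0,\qquad\hat\nu=G^T1/n_0,\qquad\hat\rho=\|C_{\tilde\theta}1\|_{n_0}^2,\qquad\hat\sigma^2=\|e\|_{n_0}^2+1/\ell .$$

To turn $G$ into a function, partition $[-\ell,\ell)^{p+q}$ into cubes of side $1/\ell$. Call a cube *used* if it contains at least $n_0^{2/3}$ points of this pilot. On a used cube, let $\hat W$ be the mean of the corresponding rows of $G$, projected onto the ball of radius $\ell$. Elsewhere let $\hat W=0$. Then

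$$\|\hat W-\tilde W\|\to_P0. \tag{8}$$

To prove (8), let $\tilde W_n$ be the population cube average of $\tilde W$, set to zero outside the cubes. Then $\tilde W_n\to\tilde W$ in $L^2$. Indeed, this holds for continuous functions of compact support, and averaging is a contraction.

The cube frequencies are uniformly within $O_P(n_0^{-1/2})$ of the cube probabilities, and the number of cubes is polylogarithmic. So, with probability tending to one, the used cubes cover probability $1-o(1)$, and each has probability at most twice its frequency. Before projection onto the ball, Jensen's inequality gives

$$\int_{\text{used cubes}}|\hat W-\tilde W_n|^2dP\le2\|G-\tilde W_n\|_{n_0}^2=o_P(1).$$

The projection is 1-Lipschitz, and the projection of $\tilde W$ converges to $\tilde W$ in $L^2$. This proves (8).

### 5.3 The error score

In the linear version, take $\psi(x)=x/\hat\sigma^2$ and $\hat I=1/\hat\sigma^2$.

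In the adaptive version, let $\hat f$ be the Gaussian kernel density estimate, with bandwidth $\tau=1/\ell$, from the retained residuals of the second pilot. Take $\psi=-\hat f'/(\hat f+\tau^{1/4})$ and $\hat I=\overline{\psi(e)^2}$.

In both versions, integrating over a new error $\varepsilon$,

$$\|\psi(\varepsilon)-\psi_*(\varepsilon)\|\to_P0,\qquad E\psi'(\varepsilon)\to_PI,\qquad\hat I\to_PI. \tag{9}$$

Only the adaptive case needs proof. Let $f_\tau$ be the convolution of $f$ with the kernel, and let $\psi_\tau=-f_\tau'/(f_\tau+\tau^{1/4})$.

Cauchy–Schwarz gives $\int\psi_\tau^2f_\tau\le I$. Also $\psi_\tau\sqrt{f_\tau}\to\psi_*\sqrt f$ a.e. on $\{f>0\}$. Bounded sequences in $L^2$ that converge a.e. converge weakly, so the inner product of $\psi_\tau\sqrt{f_\tau}$ with $\psi_*\sqrt f$ tends to $I$. Together with the norm bound, this gives convergence in $L^2(dx)$.

Finite Fisher information implies that $f$ is bounded and $f'\in L^2$. Hence $\|f_\tau'\|_\infty=O(\tau^{-1/2})$ and $\|\psi_\tau\|_\infty=O(\tau^{-3/4})$. Convexity of the squared Hellinger distance gives $\int(\sqrt{f_\tau}-\sqrt f)^2\le I\tau^2/4$. Thus $\psi_\tau(\sqrt{f_\tau}-\sqrt f)\to0$ in $L^2(dx)$, and so $\psi_\tau\to\psi_*$ in $L^2(f)$.

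The retained errors are i.i.d., so their empirical distribution function has uniform error $O_P(n_0^{-1/2})$. With (7) and integration by parts, this gives

$$\|\hat f-f_\tau\|_\infty+\|\hat f'-f'_\tau\|_\infty=\tilde O(r).$$

Hence $\|\psi-\psi_\tau\|_\infty=\tilde O(r)$, which proves the first part of (9). The second follows from $\int\psi'f=\int\psi\psi_*f$. For the third, (7) gives $\hat I=\overline{\psi_\tau(\varepsilon)^2}+\tilde O(r)$, and Chebyshev's inequality applies.

### 5.4 The function $w$

Define $\hat\lambda$ and $\hat\gamma$ by substituting the estimates above, and put $w=\hat W-\hat\lambda\hat\gamma$. Replace $\hat\lambda\hat\gamma$ by zero if it is undefined or longer than $\ell$. The pair $(w,\psi)$ is admissible for all data, and

$$\|w-w_*\|\to_P0. \tag{10}$$

## 6. Proof of Theorem 2

### Algebra, and part (d)

We have $a_*=\tilde W-\lambda\gamma(1-\Pi1)$. Also $E\{v(1-\Pi1)\}=Ev$ whenever $v\perp\mathcal H$. It follows that $Ea_*=(1-\lambda)\gamma$ and

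$$A-\lambda\gamma\nu^T=Ea_*\tilde W^T=Ea_*a_*^T+\lambda(1-\lambda)\gamma\gamma^T .$$

By independence, $Ess^T=I\{Ea_*a_*^T+(\sigma^2I-1)Ea_*Ea_*^T\}$. Since $\sigma^2I-1=\lambda/(1-\lambda)$,

$$Ess^T=I\,Ea_*\tilde W^T=\mathcal I. \tag{11}$$

As $Es=0$, this gives the limit of $\mathbb G_n$.

Cauchy–Schwarz gives $\nu\nu^T\preceq\rho A$. Therefore

$$\mathcal I-A/\sigma^2=I\lambda(A-\gamma\nu^T)\succeq\frac{I\lambda(1-\lambda)(1-\rho)}{1-\lambda+\lambda\rho}\,A .$$

In particular, $\mathcal I$ is nonsingular. In the linear version $\lambda=0$. In the adaptive version, $\lambda>0$ unless $f$ is Gaussian, and $\rho<1$ unless $E(Z\mid U)=0$ a.s. With an intercept, $\nu=0$. This proves (d).

### Part (a)

Work on the main batch, conditionally on the pilots. Let $\theta=\theta_0+u_n/\sqrt N$ with $u_n$ bounded.

By (10) and Lemma 2, $\|a-a_*\|_N=o_P(1)$. By (5),

$$|C_\theta m|^2=O_P(Nb^2+1),\qquad\|\sqrt NF_\theta m+\tilde Wu_n\|_N=o_P(1).$$

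So the remainders in Lemma 4 are $o_P(\sqrt N)$. Since $w^TF_\theta m=a^TF_\theta m$, (9) and (11) give

$$N^{-1/2}\mu\,w^TF_\theta m=-\mathcal Iu_n+o_P(1).$$

Given the covariates, the vectors $\eta_i^\circ-s_i$ are independent and centred. Their average conditional second moment is $o_P(1)$, by (9), $\|a-a_*\|_N=o_P(1)$ and $\ell\to\infty$. Lemma 4 therefore yields

$$\frac1{\sqrt N}\sum\eta_i(\theta)=\mathbb G_n-\mathcal Iu_n+o_P(1),\qquad\frac1N\sum|\eta_i(\theta)-s_i|^2=o_P(1). \tag{12}$$

Here we used that the pilots contribute $o_P(1)$ to $\mathbb G_n$.

The second relation implies $N^{-1}\sum\eta_i\eta_i^T\to_P\mathcal I$ and $\max|\eta_i|=o_P(\sqrt N)$. Lemma 3 and $N/n\to1$ prove (a).

### Part (b)

We first construct a root-$n$ consistent estimator. Condition (A2) supplies no rate for its remainder, so we take a growing number of Newton steps, each on fresh data.

Let $j_1=\lfloor\log_2N\rfloor-1$ and $j_0=\lceil j_1/2\rceil$. From the main batch, take disjoint batches of sizes $2^j$, $j_0\le j\le j_1$. Start at $\theta^{(j_0)}=\tilde\theta$, and use batch $j$ to compute

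$$\theta^{(j+1)}=\theta^{(j)}+\hat A^{-1}2^{-j}\hat W^TF_{\theta^{(j)}}Y .$$

Inverses of singular matrices are set to zero. With $\delta_j=\theta^{(j)}-\theta_0$, $F=F_{\theta^{(j)}}$ and $\hat A$ invertible,

$$\hat A\delta_{j+1}=(\hat A-2^{-j}\hat W^TFW)\delta_j+2^{-j}\hat W^TF(m+W\delta_j)+2^{-j}\hat W^TF\varepsilon. \tag{13}$$

Fix a small $\epsilon>0$. Condition on pilots for which $|\tilde\theta-\theta_0|\le r$ and $|\hat A-A|+\|\hat W-\tilde W\|\le\epsilon$. This event has probability tending to one.

Lemma 2 holds along every sequence $\theta\to\theta_0$. Together with (3), it gives an $r_0>0$ such that, for $|\delta|\le r_0$ and all large $j$,

$$E\|F_\theta W-\tilde W\|_{2^j}^2\le\epsilon^2,\qquad \big(E\|F_\theta(m+W\delta)\|_{2^j}^2\big)^{1/2}\le\epsilon|\delta|+2^{-j/2}.$$

Suppose $|\delta_j|\le r_0$, and condition also on the earlier batches. By Cauchy–Schwarz and the $L^1$ law of large numbers for $\tilde W\tilde W^T$, the three terms in (13) have expected norms at most

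$$c\epsilon|\delta_j|,\qquad c\epsilon|\delta_j|+c2^{-j/2},\qquad c2^{-j/2},$$

where $c$ does not depend on $\epsilon$. Choose $\epsilon$ so small that $|\hat A^{-1}|\le2|A^{-1}|$ and $4c\epsilon|A^{-1}|\le1/4$. Put

$$x_j=E\big[|\delta_j|\,1\{|\delta_i|\le r_0\text{ for }j_0\le i<j\}\,\big|\,\text{pilots}\big].$$

Then $x_{j+1}\le x_j/4+c'2^{-j/2}$, and so

$$x_j\le4^{-(j-j_0)}r+c''2^{-j/2}.$$

The probability that some iterate leaves the $r_0$-ball is at most $\sum_jx_j/r_0\to0$. Also $x_{j_1+1}=O(n^{-1/2})$. Hence the last iterate is root-$n$ consistent.

Round the last iterate to a nearest point $\check\theta$ of $N^{-1/2}\mathbb Z^d$. On the whole main batch, define

$$\hat{\mathcal I}=\frac1N\sum\eta_i(\check\theta)\eta_i(\check\theta)^T,\qquad\hat\theta=\check\theta+\hat{\mathcal I}^{-1}\frac1N\sum\eta_i(\check\theta).$$

For each $K$, boundedly many lattice points lie within $K/\sqrt N$ of $\theta_0$, and (12) holds at all of them simultaneously. Since $\sqrt N(\check\theta-\theta_0)$ is tight, (12) holds at $\check\theta$. Substituting it into the definitions proves (b).

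### Part (c)

Consider the adaptive version. Finite Fisher information gives

$$\int\Big\{\sqrt{f(x-t)}-\sqrt{f(x)}-\tfrac t2\psi_*(x)\sqrt{f(x)}\Big\}^2dx\le t^2\omega_1(t),$$

where $\omega_1$ is bounded and tends to zero at zero. Hence every $L^2$-differentiable path of regression functions gives a model that is differentiable in quadratic mean. By (A2), the score for $\theta$ is $W\psi_*(\varepsilon)$.

Perturb $g$ by bounded smooth functions. Perturb $f$ and the design by bounded multiplicative tilts, taking those of $f$ smooth and preserving $E\varepsilon=0$. The closed nuisance tangent space is spanned by

* $v\psi_*(\varepsilon)$ with $v\in\mathcal H$;
* $k(\varepsilon)$ with $Ek(\varepsilon)=E\varepsilon k(\varepsilon)=0$;
* centred functions of $V$.

By its definition, $s$ is orthogonal to the last two families. For the first, $E\{s\,v\psi_*(\varepsilon)\}=I\,Ea_*v=0$. On the other hand,

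$$W\psi_*(\varepsilon)-s=(\Pi W-\lambda\gamma\,\Pi1)\psi_*(\varepsilon)+\gamma\{\psi_*(\varepsilon)-\varepsilon/\sigma^2\},$$

and the coordinates of the right side lie in the nuisance tangent space. Thus $s$ is the efficient score.

An estimator that is asymptotically linear in the efficient influence function is regular and efficient [17, Lemma 25.23]. Finally, $E\{sW^T\psi_*(\varepsilon)\}=\mathcal I$. So part (a) and Le Cam's third lemma give the noncentral limit. ∎

## 7. Proof of Theorem 3

We put a prior on the design and compare two mixtures. The notation in this section is local to it.

**The design.** Let $\xi_1,\xi_2,\dots$ be independent random 1-periodic functions. The function $\xi_j$ is constant on the dyadic intervals of length $2^{-j}$ in $[0,1)$, with independent $N(0,1)$ values. Put $c_j=j^{-2}$. Let $X_1$ be uniform on $[0,1]$, and let

$$S=\sum_{j\ge1}c_j\xi_j(X_1)+\varepsilon',$$

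where $\varepsilon'$ is an independent $N(0,1)$ variable. For almost every $\xi$, the series converges a.e. and in $L^2[0,1]$.

For each such $\xi$, consider the model with $g(x)=x$ and $\theta_0=0$. Conditions (A1) and (A2) hold, $\tilde W=\varepsilon'$, and $\mathcal I=1$. For $\theta\ne0$, the variable $U_\theta$ has a positive density given $X_1$, so $X_1$ is not a function of $U_\theta$. Thus (A3) holds.

**The null mixture.** Let $t=u/\sqrt n$, and choose an integer $k$ with $2^k\asymp n\log n$. Put

$$v=1+\sum_{j>k}c_j^2,\qquad\chi=\sum_{j\le k}c_j\xi_j+\frac v{c_k}\xi_k .$$

The null model has the same design, $\theta_0=0$, and link $g(x)=x+t\chi(x)$.

The function $\chi$ is a periodic step function of mesh $2^{-k}$. Hence, in $L^2[0,1]$,

$$\|\chi(\cdot+y)-\chi\|\le2\|\chi\|\min\{1,2^k|y|\}^{1/2}\le2\|\chi\|(2^k|y|)^\alpha .$$

Now $\|\chi\|=O_P(k^2)$, and $|t|k^22^{k\alpha}\to0$ because $\alpha<1/2$. So the null model belongs to $\mathcal P_{\rm ind}(\alpha,2)$ with prior probability tending to one.

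**Comparison.** The alternative model is $Y=X_1+tS+\varepsilon$. Put $T=Y-X_1-tS$. Condition on the $n$ values of $X_1$ and integrate out $\xi$. Under both mixtures, $(S,T)\in\mathbb R^{2n}$ is centred Gaussian, and $S$ has the same law.

Under the alternative, $T=\varepsilon$, so the covariance matrix satisfies $\Sigma_1\succeq\mathrm{Id}$. Under the null,

$$T=\varepsilon+t\Big\{\frac v{c_k}\xi_k(X_1)-\sum_{j>k}c_j\xi_j(X_1)-\varepsilon'\Big\}.$$

Let $K_j$ be the $n\times n$ matrix indicating which pairs of observations share a dyadic interval of level $j$. The null covariance $\Sigma_0$ has blocks

$$\operatorname{Cov}(S,T)=t\Big(vK_k-\sum_{j>k}c_j^2K_j-\mathrm{Id}\Big),$$

$$\operatorname{Cov}(T)-\mathrm{Id}=t^2\Big(\frac{v^2}{c_k^2}K_k+\sum_{j>k}c_j^2K_j+\mathrm{Id}\Big).$$

The first matrix has zero diagonal, by the choice of $v$. Both vanish wherever $K_k$ does, and their entries are $O(|t|)$ and $O(t^2k^4)$ respectively. The expected number of nonzero off-diagonal entries of $K_k$ is at most $n^22^{-k}$. Hence

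$$E|\Sigma_0-\Sigma_1|^2=O\big(t^2n^22^{-k}+t^4k^8(n+n^22^{-k})\big)\to0 .$$

Let $y_i$ be the eigenvalues of $\Sigma_1^{-1/2}(\Sigma_0-\Sigma_1)\Sigma_1^{-1/2}$. Then $\sum y_i^2\le|\Sigma_0-\Sigma_1|^2$. The conditional Kullback–Leibler divergence is $\frac12\sum\{y_i-\log(1+y_i)\}$, which therefore tends to zero in probability. By Pinsker's inequality and bounded convergence, the total variation distance between the two mixtures tends to zero.

The level assumption now gives

$$\limsup_nE_\xi\big[E_{\theta=u/\sqrt n}\,\phi_n\big]\le\pi_0 .$$

By Fatou's lemma, $\liminf_nE_{\theta=u/\sqrt n}\,\phi_n\le\pi_0$ on a set of $\xi$ of positive probability. Almost any $\xi$ in this set gives the required design. ∎
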